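\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{H\arabic{hyp}}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oR}{\overline{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rl}{\underline{r}}
\newcommand{\ru}{\overline{r}}
\newcommand{\kk}{\mathsf{k}}

\begin{document}

\title{On the exact weak convergence rate of the exponential Euler scheme for SDEs with superlinear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential Euler scheme of Bossy, Jabir and Mart\'inez for a positive one-dimensional SDE with diffusion coefficient $\sigma x^\alpha$, $\alpha>1$, and a locally Lipschitz drift such that $b(x)\le b(0)+B_1x-B_2x^{2\alpha-1}$. Let $\nu=(1+2B_2/\sigma^2)/(2\alpha-2)>0$. Under the wellposedness hypotheses alone, we bound the weak error uniformly over measurable test functions whose growth exponent is below $1+2B_2/\sigma^2$. For a time step $h$, the bound is of order $h$ if $\nu\ge1$, and of order $h^\nu(\log\frac1h)^{-\nu}(\log\log\frac1h\cdot\log\log\log\frac1h\cdots)^{-1}$ if $\nu<1$. For the drift $-B_2x^{2\alpha-1}$ we prove matching lower bounds with a smooth bounded test function, and we show that the growth condition is optimal. Finally, capping the scheme at a suitable level gives order one for every $\nu>0$.

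\medskip
\noindent{\it Keywords. Stochastic differential equation, Exponential Euler scheme, Superlinear coefficients, Weak convergence, Total variation, Lower error bound.}
\end{abstract}

\section{Introduction}

For stochastic differential equations (SDEs) whose drift and diffusion both grow faster than linearly, weak convergence of order one is usually proved for smooth coefficients and smooth test functions, and for solutions with many finite moments. It is not clear from these proofs which of the conditions are needed. In this paper we answer this question for the exponential Euler scheme introduced by Bossy, Jabir and Mart\'inez~\cite{BJM}.

The equation is
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sigma X_t^\alpha\,dW_t,\qquad X_0=x_0>0,
\end{equation}
where $W$ is a Brownian motion, $\alpha>1$, and $b$ is locally Lipschitz with $b(x)\le b(0)+B_1x-B_2x^{2\alpha-1}$. Two numbers govern the results:
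\begin{equation}\label{nu}
p_*=1+\frac{2B_2}{\sigma^2},\qquad \nu=\frac{p_*}{2(\alpha-1)} .
\end{equation}

Hutzenthaler, Jentzen and Kloeden~\cite{HJK} showed that the Euler--Maruyama scheme may diverge for superlinear coefficients. Wang, Zhao and Zhang~\cite{WZZ} obtained weak order one for modified Euler schemes when all moments are finite. Zhao, Wang and Zhang~\cite{ZWZ} reduced this to a finite but large number of moments, for $C^4$ coefficients and test functions under a global monotonicity condition. Positivity preserving schemes based on the logarithm of the solution are studied by Yi, Hu and Zhao~\cite{YHZ} and by Lei, Gan and Chen~\cite{LGC}.

Order one for measurable test functions goes back to Bally and Talay~\cite{BT}, for smooth coefficients with bounded derivatives. For additive noise and a class of bounded drifts containing the Lipschitz ones, Bencheikh and Jourdain~\cite{BJ} proved order one in total variation up to a logarithmic factor. For square-root diffusions, weak rates are known to be tied to the Feller index; see Mickel and Neuenkirch~\cite{MN}, and Pavlis and \c{C}etin~\cite{PC} for a drift-implicit scheme.

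\subsubsection*{The prototype model}

The example that motivated \cite{BJM} is
\begin{equation}\label{proto}
dX_t=-B_2X_t^{2\alpha-1}dt+\sigma X_t^\alpha\,dW_t .
\end{equation}
A multiple of $X^{1-\alpha}$ is then a Bessel process of index $\nu$, and $X^{p_*}$ is a strict local martingale (see \cite{ELY}). Our lower bounds concern this model.

\subsubsection*{Exponential scheme}

With time step $h=T/N$ and $t_k=kh$, the exponential Euler scheme (exp-ES) is given by $\oX_0=x_0$ and $\oX_{t_{k+1}}=\Phi(\oX_{t_k},W_{t_{k+1}}-W_{t_k})$, where
\begin{equation}\label{scheme}
\Phi(x,w)=b(0)h+x\exp\Big\{\sigma x^{\alpha-1}w+\Big(\frac{b(x)-b(0)}{x}-\frac{\sigma^2}{2}x^{2\alpha-2}\Big)h\Big\}.
\end{equation}
The main result of \cite{BJM} is weak order one for test functions in $C^4_b$. It assumes that $b$ is $C^4$, with growth conditions on four derivatives and a strong one-sided bound on $b'$. It also assumes that $B_2$ exceeds $3\sigma^2\alpha$ by an amount depending on these derivatives, and that $\alpha>\frac32$ if $b(0)>0$. Bossy and Mart\'inez~\cite{BM} later proved the strong rate $\frac12$ for less regular drifts, under conditions on the parameters. We know of no improvement of the weak rate theorem.

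\subsubsection*{Weak convergence without smoothness}

We remove all these additional assumptions and determine the rate.
\begin{itemize}
\item For measurable test functions growing like $x^q$ with $q<p_*$, the error is $O(h)$ whenever $\nu\ge1$, that is, whenever $B_2\ge\sigma^2(\alpha-\frac32)$. For $\nu<1$ it is $O(\vartheta(h))$, where $\vartheta(h)$ is $h^\nu$ divided by explicit logarithmic factors (Proposition~\ref{main}).
\item For \eqref{proto} both bounds are attained up to constants, and the scheme does not converge for the test function $x^{p_*}$ (Proposition~\ref{lower}). In particular order one fails for every $\nu<1$, even for smooth bounded test functions.
\item If the scheme is capped at a level of order $h^{-1/(2\alpha-2)}$, the error is $O(h)$ for every $\nu>0$ (Proposition~\ref{capped}).
\end{itemize}
The loss of order has a single cause. When the scheme reaches a level of order $(h^{-1}\log\frac1h)^{1/(2\alpha-2)}$, the exponential in \eqref{scheme} collapses and the next value is close to zero. For \eqref{proto}, the expected number of such steps is of order $\vartheta(h)$.

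As in \cite{BJM}, we start from the telescoping sum of Talay and Tubaro~\cite{TT}. We do not differentiate the flow. We use instead interior parabolic estimates, which need only a Lipschitz drift, and in the spirit of \cite{BT} we transfer a derivative to the density of the solution. A cancellation in time then avoids the usual logarithmic factor.

Section~\ref{s:wp} gives the hypotheses and the moments of the solution. Section~\ref{s:scheme} contains the tail estimates for the scheme and the main results. Section~\ref{s:proto} states the lower bounds and revisits the experiments of \cite{BJM}. The Kolmogorov PDE is analyzed in Section~\ref{s:pde}. The upper and lower bounds are proved in Sections~\ref{s:upper} and~\ref{s:lower}, and the moment and tail estimates in the appendices.

\subsection{Notation}

The horizon $T$ is fixed, $N$ is sufficiently large, and $\ell=\log(1/h)$. We write $a=\alpha-1$, and $G$ for a standard Gaussian variable. Positive constants $c,C$ do not depend on $h$ and may change from line to line. The symbol $C_r$ stands for $C(1+r)^M$, with an exponent $M$ that may also change, and $O_r(y)$ is a quantity bounded by $C_r|y|$. A prime denotes a space derivative.

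Define $\Lambda(y)=1$ for $y\le1$ and $\Lambda(y)=y\,\Lambda(\log y)$ for $y>1$. Thus $\Lambda(y)=y\cdot\log y\cdot\log\log y\cdots$, the product being stopped before the first factor that is at most one. By induction on the number of factors, $0\le y\Lambda'(y)/\Lambda(y)\le2$ almost everywhere, so
\begin{equation}\label{Lam}
1\le\Lambda(y_2)/\Lambda(y_1)\le(y_2/y_1)^2\qquad(1\le y_1\le y_2).
\end{equation}
We set
\[
\vartheta(h)=\frac{h^\nu}{\ell^{\,\nu}\,\Lambda(\log\ell)} .
\]

\section{Strong wellposedness and moments of the solution}\label{s:wp}

The following hypotheses are in force throughout the paper. They are the wellposedness hypotheses of \cite{BJM}, with $B_2\ge0$ relaxed to $p_*>0$.

\begin{hyp}\label{H1}
$\alpha>1$, $\sigma>0$ and $x_0>0$.
\end{hyp}
\begin{hyp}\label{H2}
$b(0)\ge0$, and $|b(x)-b(y)|\le C(1+x^{2\alpha-2}+y^{2\alpha-2})|x-y|$ for $x,y\ge0$.
\end{hyp}
\begin{hyp}\label{H3}
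There are $B_1\ge0$ and $B_2>-\sigma^2/2$ such that $b(x)\le b(0)+B_1x-B_2x^{2\alpha-1}$ for $x\ge0$.
\end{hyp}

We work with the Lamperti transform $R=\varphi(X)$, where $\varphi(x)=x^{-a}/(\sigma a)$, and we put $r_0=\varphi(x_0)$. Large values of $X$ correspond to small values of $R$. After replacing $W$ by $-W$, It\^o's formula gives
\begin{equation}\label{R}
dR_t=\beta(R_t)\,dt+dW_t,\qquad \beta(r)=\frac{\kappa(r)+\frac12}{r}-ac_0r^{1+1/a},
\end{equation}
where $c_0=b(0)(\sigma a)^{1/a}$ and
\[
\kappa(r)=\frac1{2a}-ar^2\,\frac{b(x)-b(0)}{x}\Big|_{x=\varphi^{-1}(r)} .
\]
By \ref{H2} and \ref{H3}, $\kappa$ is locally Lipschitz and
\begin{equation}\label{kappa}
\kappa(r)\ge\nu-aB_1r^2,\qquad |\kappa(r)|+r|\kappa'(r)|\le C(1+r^2).
\end{equation}
For \eqref{proto} we have $\kappa\equiv\nu$ and $c_0=0$. Let $\LL=\frac12\partial_r^2+\beta\partial_r$ be the generator of $R$, let $P_t$ be its semigroup, and let $p_t$ be the law of $R_t$ when $R_0=r_0$. We shall often use the function
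\[
U(v,r)=v^{-\nu-1}e^{-r^2/(2v)},
\]
which satisfies $\partial_vU=\frac12U''+\frac{\nu+1/2}{r}U'$ and $U(v,r)\le C(v+r^2)^{-\nu-1}$.

\begin{prop}\label{moments}
Equation \eqref{SDE} has a unique positive strong solution. For $0<p<2\nu+2$ and $M\ge0$, uniformly in $t\le T$ and $r>0$,
\[
\EE_r[R_t^{-p}]\le C\big(1+(r^2+t)^{-p/2}\big),\qquad \EE_r[(1+R_t)^M]\le C(1+r)^M .
\]
\end{prop}
The proof is in Appendix~\ref{a:moments}. From now on we fix $\gamma\in(0,2\nu)$ and write
\[
\omega(r)=1+r^{-\gamma},\qquad \omega_t(r)=1+(r^2+t)^{-\gamma/2}.
\]

\section{The exponential Euler scheme and its rate of convergence}\label{s:scheme}

Together with the exp-ES we consider the \emph{capped scheme}
\begin{equation}\label{cap}
\widetilde X_{t_{k+1}}=\Phi\big(\widetilde X_{t_k}\wedge(\sigma^2a^2h)^{-1/(2a)},\,W_{t_{k+1}}-W_{t_k}\big),\qquad \widetilde X_0=x_0 .
\end{equation}
Projections of this kind are a familiar device \cite{BIK,CJM}, and a threshold of the same order serves as a stopping level in \cite{BM}.

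In the Lamperti variable, $\oR_k=\varphi(\oX_{t_k})$ satisfies $\oR_{k+1}=\Psi(h,\oR_k,W_{t_{k+1}}-W_{t_k})$, with
\begin{equation}\label{Psi}
\Psi(s,r,w)=\big(\widehat R^{-1/a}+c_0s\big)^{-a},\qquad \widehat R=r\exp\Big\{\frac wr+\frac{\kappa(r)s}{r^2}\Big\}.
\end{equation}
Note that $\Psi\le\widehat R$. Let $Q$ be the transition kernel of this chain. The capped scheme has kernel $Q(r\vee\sqrt h,\cdot)$. In statements about both schemes, $\oR$ and $Q$ refer to either of them.

The first lemma shows that, down to the scale $\sqrt h$, the schemes obey the same tail bound as $R$.

\begin{lem}\label{tail}
For both schemes, $Q\omega\le C\omega_h$. Moreover, uniformly in $r\ge r_0\wedge1$, $k\le N$ and $\rho\ge\sqrt h$,
\[
\PP_r(\oR_k\le\rho)\le C\rho^{2\nu+2},\qquad \EE_r[\omega(\oR_k)]\le C .
\]
\end{lem}

Below this scale the tail of the exp-ES is heavier. It is described by $Y_k=\log(h/\oR_k^2)$.

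\begin{lem}\label{deep}
For the exp-ES started at $r_0$, and $1\le y\le\ell$,
\[
\max_{k\le N}\PP(Y_k\ge y)\le Ch^{\nu+1}\frac{e^{-\nu y}}{\Lambda(y)} .
\]
\end{lem}
Both lemmas are proved in Appendix~\ref{a:tails}.

\subsection{Main results}

\begin{prop}\label{main}
Assume \ref{H1}, \ref{H2} and \ref{H3}, and let $0\le q<p_*$. There are $C$ and $N_0$, depending on $b,\sigma,\alpha,x_0,T$ and $q$, such that for $N\ge N_0$ and every measurable $f$ with $|f(x)|\le1+x^q$,
\[
\big|\EE[f(X_T)]-\EE[f(\oX_T)]\big|\le
\begin{cases}
C\,h&\text{if }\nu\ge1,\\
C\,\vartheta(h)&\text{if }\nu<1.
\end{cases}
\]
\end{prop}

\begin{prop}\label{capped}
Under the same assumptions, for every $\nu>0$ and for the same test functions,
\[
\big|\EE[f(X_T)]-\EE[f(\widetilde X_T)]\big|\le C\,h\qquad(N\ge N_0).
\]
\end{prop}

The case $q=0$ is convergence in total variation. If $\alpha\le\frac32$ and $B_2\ge0$, then $\nu\ge1$ automatically. There is no restriction on $\alpha$ when $b(0)>0$.

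\section{The prototype model and earlier numerical experiments}\label{s:proto}

The next result shows that Proposition~\ref{main} cannot be improved, for any admissible $(\alpha,\sigma,B_2)$.

\begin{prop}\label{lower}
Let $X$ solve \eqref{proto} with $B_2>-\sigma^2/2$, and put $\mathrm{err}_h(f)=|\EE[f(X_T)]-\EE[f(\oX_T)]|$.
\begin{enumerate}
\item[(i)] If $\nu<1$ and $f$ is bounded, continuous, monotone and not constant, then $\mathrm{err}_h(f)\ge c\,\vartheta(h)$ for small $h$.
\item[(ii)] For every $\nu>0$ and every large enough $A$, the function $f(x)=\exp(-x^{2-2\alpha}/A)$, which belongs to $C_b^\infty$, satisfies $\mathrm{err}_h(f)\ge c\,(h+\vartheta(h))$ for small $h$.
\item[(iii)] For $f(x)=x^{p_*}$, $\mathrm{err}_h(f)$ is a positive constant independent of $h$.
\end{enumerate}
\end{prop}

Hence, for \eqref{proto}, the exp-ES has weak order one if and only if $B_2\ge\sigma^2(\alpha-\frac32)$. For instance, for $dX_t=X_t^2dW_t$ and $f(x)=e^{-x^2}$, the error is of exact order $\sqrt{h/\ell}\,/\Lambda(\log\ell)$.

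\paragraph{Model cases.} The experiments in Section~4 of \cite{BJM} (arXiv numbering) use $b(x)=B_0+B_1x-B_2x^{2\alpha-1}$, the test functions $x$, $x^2$ and $e^{-x^2}$, and the following parameters.
\begin{center}
\begin{tabular}{llccc}
\toprule
& $(B_0,B_1,B_2,\sigma,\alpha)$ & $p_*$ & $\nu$ & meets the parameter condition of \cite{BJM}\\
\midrule
Case 1 & $(0,0,2,\frac1{10},\frac32)$ & $401$ & $401$ & yes\\[2pt]
Case 2 & $(0,0,3,1,\frac54)$ & $7$ & $14$ & no\\[2pt]
Case 3 & $(0,0,1,1,\frac32)$ & $3$ & $3$ & no\\[2pt]
Case 4 & $(1,1,\frac25,\frac1{10},3)$ & $81$ & $\frac{81}4$ & no\\
\bottomrule
\end{tabular}
\end{center}
Proposition~\ref{main} gives order one in all four cases and for all three test functions. This includes Case~3 with $f(x)=x^2$, for which no rate was observed in \cite{BJM}. There the Monte Carlo estimator has infinite variance for $N\ge2$, because $\EE[\Phi(x,W_h)^4]=x^4e^{2xh}$ and the steps are lognormal.

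\section{Analysis of the backward Kolmogorov PDE}\label{s:pde}

For bounded continuous $f$, the function $u_t=P_tf$ is a classical solution of $\partial_tu=\LL u$ on $(0,\infty)^2$, continuous up to $t=0$.

We first recall the interior estimate that we need. Put $\lambda(r)=r(1+r)^{-2-1/a}$. By \eqref{kappa}, $|\beta|\le C/\lambda$ and $|\beta'|\le C/\lambda^2$. Given $(t,r)$, let $\rho=\frac12\min(\sqrt t,\lambda(r))$ and $\mathcal C=[t-\rho^2,t]\times[r-\rho,r+\rho]$. After parabolic rescaling of $\mathcal C$ to unit size, the drift and its Lipschitz constant are bounded independently of $(t,r)$. The interior Schauder estimate \cite[Ch.~3]{Fr} therefore gives, for every classical solution $g$,
\begin{equation}\label{schauder}
\rho\,|g'(t,r)|+\rho^2|\partial_tg(t,r)|\le C\sup_{\mathcal C}|g|,\qquad\text{where }\ \rho^{-2}\le C_r(t^{-1}+r^{-2}).
\end{equation}
Since $\beta$ does not depend on time, difference quotients show that $\partial_tg$ is again a classical solution.

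\subsection{Estimates on the semigroup}

\begin{prop}\label{pde}
Let $f$ be bounded and continuous with $|f|\le\omega$. Uniformly in $f$ and $0<t\le T$, we have $|u_t|\le C\omega_t$ and
\begin{equation}\label{der}
t\,|\partial_tu_t(r)|+t^2|\partial_t^2u_t(r)|+\Big(\sqrt t+\frac tr\Big)|u_t'(r)|\le C_r\,\omega_t(r).
\end{equation}
\end{prop}

\begin{proof}
The bound on $u_t$ follows from Proposition~\ref{moments}. Suppose that $|\partial_t^ju_t|\le C_rt^{-j}\omega_t$, with $j=0$ or $1$. By \eqref{schauder},
\[
|\partial_t^{j+1}u_t(r)|\le Ct^{-j}\big\{t^{-1}(1+r)^M+t^{-1}r^{-\gamma}+r^{-2-\gamma}\big\}.
\]
As $\gamma+2<2\nu+2$, the right-hand side is integrable for $P_{t/2}$. We may thus differentiate $u_{t/2+s}=P_{t/2}u_s$ under the integral, which gives $\partial_t^{j+1}u_t=P_{t/2}(\partial_s^{j+1}u_s|_{s=t/2})$. Proposition~\ref{moments} now yields $|\partial_t^{j+1}u_t|\le C_rt^{-j-1}\omega_t$.

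For $r\ge\sqrt t\wedge1$, the bound on $u_t'$ is \eqref{schauder}. For $r<\sqrt t\wedge1$, put $m(r)=\exp(2\int_1^r\beta)$. By \eqref{kappa}, $m(y)\le C(y/r)^{2\nu+1}m(r)$ for $y\le r\le1$. At fixed $t$, \eqref{schauder} gives $u_t'(y)=O(1/y)$, so $m(y)u_t'(y)\to0$ as $y\to0$. Integrating $(mu_t')'=2m\,\partial_tu_t$, we obtain
\[
|u_t'(r)|\le\frac2{m(r)}\int_0^r|\partial_tu_t|\,m\,dy\le\frac{Cr}t\,\omega_t(0)\le\frac{Cr}t\,\omega_t(r).\qedhere
\]
\end{proof}

With the exponent $M$ of \eqref{der}, let $|g|_*=\sup_r|g(r)|/((1+r)^M\omega(r))$. Then $|u_t'|_*\le Ct^{-1/2}$. Moreover, each of the two families $g_t=\LL u_t$ and $g_t=u_t'/r$ satisfies
\begin{equation}\label{sum}
|g_t|_*\le\frac Ct,\qquad \Big|\sum_{j=1}^Jh\,g_{s_j}\Big|_*\le C\qquad\text{for }J<N,\ s_j\in[t_j,t_{j+1}].
\end{equation}
For the first family, the bound on $\partial_t^2u$ gives $|h\LL u_{s_j}-(u_{t_{j+1}}-u_{t_j})|_*\le Cj^{-2}$, and the sum telescopes. For the second, the sum is bounded by $C_r\int_0^T\min\{t^{-1},r^{-1}t^{-1/2}\}\,\omega_t(r)\,dt\le C_r\omega(r)$, because $\gamma>0$.

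\subsection{Estimates on the density}

For $\mu\in W^{1,1}_{\rm loc}(0,\infty)$ and a large fixed exponent $M'$, put
\[
\|\mu\|_*=\int_0^\infty\Big(\frac{|\mu(r)|}r+|\mu'(r)|\Big)\frac{(1+r)^{M'}\omega(r)}{r}\,dr .
\]

\begin{prop}\label{density}
For every $M'$ and $0<s\le t\le T$, the law $p_t$ has a density in $W^{1,1}_{\rm loc}$, and
\[
\|p_t\|_*\le Ct^{-1/2},\qquad \|p_t-p_s\|_*\le C(s^{-1/2}-t^{-1/2}).
\]
\end{prop}

\begin{proof}
Let $V(r)=r^{-2-\gamma}+(1+r)^M$ with $M$ large. If $f$ is bounded and continuous with $|f|\le V$, then $|P_tf|\le C$ near $r_0$ by Proposition~\ref{moments}. Iterating the interior estimate gives $|\partial_t^jP_tf(r_0)|\le C_jt^{-j}$ for all $j$, uniformly in $f$. By duality, $t\mapsto p_t$ is smooth for the $V$-weighted variation norm, and
\begin{equation}\label{dp}
\int V\,d|\partial_t^jp_t|\le C_jt^{-j}.
\end{equation}
Let $\mu=\partial_t^jp_t$ and $J=\frac12\mu'-\beta\mu$. The forward equation says that $J'=\partial_t^{j+1}p_t$ in the sense of distributions. So $J$ has locally bounded variation, and hence $\mu\in W^{1,1}_{\rm loc}$.

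Divide the dyadic intervals of $(0,\infty)$ into intervals $I$ of length $\rho$ comparable to $\min(\sqrt t,\lambda)$. Testing $J$ against a bump function of mass one in $I$ gives
\[
\sup_I|J|\le|\partial_t^{j+1}p_t|(I)+C\rho^{-2}\int_I|\mu| .
\]
Since $\mu'=2J+2\beta\mu$, it follows that
\[
\int_I|\mu'|\le C\sqrt t\;|\partial_t^{j+1}p_t|(I)+C\int_I\big(t^{-1/2}+\lambda^{-1}\big)|\mu| .
\]
The weight $(1+r)^{M'}\omega/r$ and its quotient by $\lambda$ are both bounded by $CV$. Multiplying by this weight, summing over $I$ and using \eqref{dp}, we get $\|\partial_t^jp_t\|_*\le Ct^{-j-1/2}$. The cases $j=0,1$ give the claim.
\end{proof}

\section{Proof of Propositions \ref{main} and \ref{capped}}\label{s:upper}

We treat the two schemes together. Put $\Theta=\vartheta(h)$ for the exp-ES and $\Theta=0$ for the capped scheme. Let $\mathcal E_n$ be the supremum of $|\EE f(\oR_n)-\EE f(R_{t_n})|$ over measurable $f$ with $|f|\le\omega$. It is finite by Proposition~\ref{moments} and Lemma~\ref{tail}. We shall prove that
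\begin{equation}\label{goal}
\mathcal E_n\le Cd_n,\qquad d_n:=\frac h{\sqrt{t_n}}+\Theta,\qquad 1\le n\le N .
\end{equation}
Taking $n=N$ and $\gamma\in(q/a,2\nu)$ gives both propositions. In the supremum it suffices to consider bounded continuous $f$. Fix such an $f$ and write
\[
u_t=P_tf,\qquad e_j=(Q-P_h)u_{t_j}.
\]

Choose $\epsilon\in(0,\frac18)$ such that $\epsilon(2\nu+6)\le\nu-\frac\gamma2$, and such that $\epsilon(M+1)\le\frac12$ for the finitely many exponents $M$ in the factors $C_r$ below. These exponents do not depend on $\epsilon$. Set
\[
\rl=h^{1/2-\epsilon},\qquad r^\sharp=h^{1/2-2\epsilon},\qquad \ru=h^{-\epsilon},\qquad \II=[\rl,2\ru].
\]
On $\II$ the two schemes have the same kernel, and $C_r\sqrt h/r\le Ch^\epsilon$. A term is called \emph{negligible} if it is uniformly $O(h^n)$ for every $n$.

\subsection{The error of one step}

\begin{lem}\label{local}
Let $0\le j<N$, and let $\mu\in W^{1,1}(0,\infty)$ be supported in $\II$.
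\begin{enumerate}
\item[(a)] For $r\in\II$, \ $|e_j(r)|\le C_r\dfrac{\sqrt h}r\,\dfrac{\omega(r)}{j+1}$.
\item[(b)] $|\int\mu\,e_0\,dr|\le Ch\|\mu\|_*$.
\item[(c)] There are bilinear forms $\mathcal A_s,\mathcal B_s$, $0<s<h$, independent of $j$ and $f$, with $|\mathcal A_s(\mu,g)|+|\mathcal B_s(\mu,g)|\le C\|\mu\|_*|g|_*$ for continuous $g$, such that for $j\ge1$
\[
\int\mu\,e_j\,dr=h\int_0^h\Big\{\mathcal A_s\big(\mu,\LL u_{t_{j+1}-s}\big)+\mathcal B_s\big(\mu,u'_{t_{j+1}-s}/r\big)\Big\}\,ds ,
\]
up to a negligible multiple of $\|\mu\|_*$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: an integral formula.} Let $\delta=h^{(1-\epsilon)/2}$. Let $\zeta$ be a smooth even cutoff at scale $\delta$, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. For $r\in\II$, $s\le h$ and $|w|\le2\delta$, put $\xi=(\sqrt s+|w|)/r$. Then $C_r\xi\le Ch^{\epsilon/2}$, and in particular $\Psi\in[r/2,2r]$.

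The function $F(s)=\EE[\zeta(W_s)\,u_{t_{j+1}-s}(\Psi(s,r,W_s))]$ satisfies $F(0)=P_hu_{t_j}(r)$. We have $\PP(|W_s|\ge\delta)\le2\exp(-h^{-\epsilon}/2)$ and $\EE[\omega(\Psi(h,r,W_h))^2]\le C\omega(r)^2$, so $F(h)-Qu_{t_j}(r)$ is negligible. Differentiate $F$ by It\^o's formula and substitute $\frac12u''=\LL u-\beta u'$. The terms containing $\zeta'$ or $\zeta''$ are negligible, because $|u_t'|_*\le Ct^{-1/2}$ is integrable in time. Up to a negligible term, we obtain
\begin{equation}\label{ito}
e_j(r)=\int_0^h\EE\Big[\zeta\,\big\{\mathfrak a\,\LL u_{t_{j+1}-s}(\Psi)+\mathfrak b\,u'_{t_{j+1}-s}(\Psi)\big\}\Big]\,ds,
\end{equation}
where the functions of $w$ are evaluated at $W_s$, and
\[
\mathfrak a=\Psi_w^2-1,\qquad \mathfrak b=\Psi_s+\tfrac12\Psi_{ww}-\Psi_w^2\,\beta(\Psi).
\]

\emph{Step 2: expansions.} Let $D=(1+c_0s\widehat R^{1/a})^{-1}=1+O_r(\xi^2)$. From \eqref{Psi},
\[
\Psi_w=\frac{D\Psi}r,\qquad \Psi_{ww}=\frac{D\Psi}{r^2}\Big(D-\frac{1-D}a\Big),\qquad \Psi_s=\frac{D\Psi\kappa(r)}{r^2}-ac_0\Psi^{1+1/a},\qquad \Psi_r=D\Psi\,\partial_r\log\widehat R .
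\]
By \eqref{kappa}, $\Psi/r=1+w/r+O_r(\xi^2)$ and $\Psi_r=1+O_r(\xi)$. Inserting \eqref{R} into $\mathfrak b$ gives
\[
\mathfrak b=\frac\Psi{r^2}\big(\kappa(r)-\kappa(\Psi)\big)+ac_0\Psi^{1+1/a}\Big(\frac{\Psi^2}{r^2}-1\Big)+O_r(\xi^2/r).
\]
Since $|\kappa'|\le C_r/r$, we conclude that
\begin{equation}\label{ab}
\mathfrak a=\frac{2w}r+O_r(\xi^2),\qquad \mathfrak b=\frac{\kappa(r)-\kappa(r+w)}r+2ac_0r^{1/a}w+O_r(\xi^2/r)=O_r(\xi/r).
\end{equation}
Assertion (a) for $j\ge1$ follows from \eqref{ito}, \eqref{ab} and \eqref{sum}.

\emph{Step 3: moving a shift onto $\mu$.} Fix $s$ and $w$, and let $\phi=\mu/r$. For continuous $g$, an integration by parts gives
\[
\int\phi\,\big(g(\Psi)-g(r)\big)\,dr=-\int\phi'(r)\int_r^{\Psi}g(y)\,dy\,dr-\int\phi\,(\Psi_r-1)\,g(\Psi)\,dr .
\]
Consequently, if $M'$ is large enough,
\begin{equation}\label{shift}
\Big|\int\frac\mu r\,\big(g(\Psi)-g(r)\big)\,dr\Big|\le C(\sqrt s+|w|)\,\|\mu\|_*|g|_* .
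\end{equation}

\emph{Step 4: proof of (c).} Multiply the integrand of \eqref{ito} by $\mu$ and integrate in $r$. We must write the result as a sum of bilinear forms in $(\mu,\LL u)$ and $(\mu,u'/r)$, each of norm $O(h)$. We use repeatedly that $\EE[\zeta\xi^2]\le Ch/r^2$, that $\EE[\zeta W_s]=0$, and that $u''=2\LL u-2r\beta\cdot(u'/r)$ with $r\beta=O_r(1)$.

The remainder in $\mathfrak a$ gives such a form directly. Its main term gives
\[
2\,\EE\Big[\zeta W_s\int\frac\mu r\big(\LL u(\Psi)-\LL u(r)\big)dr\Big],
\]
which is such a form by \eqref{shift}.

In the term with $\mathfrak b$, write $u'(\Psi)=u'(r)+\int_r^\Psi u''$. As $\mathfrak b\,(\Psi-r)=O_r(\xi^2)$, the second part gives forms of the required kind. It remains to treat $\int\mu\,\EE[\zeta\mathfrak b]\,u'\,dr$. Put
\[
\Gamma(r)=-\EE\Big[\zeta(W_s)\int_0^{W_s}\kappa(r+y)\,dy\Big].
\]
Subtracting $\kappa(r)$ from the integrand does not change $\Gamma$, so $\Gamma=O_r(h/r)$. By \eqref{ab}, $\EE[\zeta\mathfrak b]=\Gamma'/r+O_r(h/r^3)$. The remainder gives a form in $(\mu,u'/r)$ of norm $O(h)$. Finally,
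\[
\int\frac\mu r\,\Gamma'u'\,dr=-\int\Gamma\Big\{\Big(\frac\mu r\Big)'u'+\frac\mu r\,u''\Big\}dr
\]
is also of the required kind.

\emph{Step 5: the case $j=0$.} Here $\LL u_{h-s}$ need not be integrable in $s$, and we remove one derivative. We have
\[
\mathfrak a\,\LL u(\Psi)+\mathfrak b\,u'(\Psi)=\mathfrak d\;\partial_w\big[u'(\Psi)\big]+\big(\mathfrak a\beta(\Psi)+\mathfrak b\big)u'(\Psi),\qquad \mathfrak d=\tfrac12(\Psi_w-\Psi_w^{-1}).
\]
By Step 2, $\mathfrak d=w/r+O_r(\xi^2)$, $\partial_w\mathfrak d=1/r+O_r(\xi/r)$ and $\mathfrak a\beta(\Psi)+\mathfrak b=O_r(\xi/r)$. A Gaussian integration by parts turns \eqref{ito} into
\[
e_0(r)=\int_0^h\EE\Big[\zeta\,\Big\{\frac1r\Big(\frac{W_s^2}s-1\Big)+O_r\Big(\Big(1+\frac{W_s^2}s\Big)\frac\xi r\Big)\Big\}\,u'_{h-s}(\Psi)\Big]ds,
\]
up to a negligible term. Since $\int_0^h|u'_{h-s}|_*\,ds\le C\sqrt h$, this proves (a) for $j=0$. It also shows that the remainder contributes at most $Ch\|\mu\|_*$ to (b). In the main term, $\EE[\zeta(W_s^2/s-1)]$ is negligible, so we may replace $u'(\Psi)$ by $u'(\Psi)-u'(r)$. Then \eqref{shift} gives (b).
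\end{proof}

\subsection{Large jumps}

Say that the chain \emph{jumps} at step $k$ if $\oR_k\le2\rl$ and $\oR_{k+1}>r^\sharp$. Let $\pi_h$ be the maximum over $k<N$ of the probability of this event, and let $\tau=\min\{k:\oR_k>\ru\}$.

\begin{lem}\label{jumps}
We have $\pi_h\le Ch(\Theta+h^{\nu+2})$ and $\PP(\tau\le N)\le C(h+\Theta)$.
\end{lem}

\begin{proof}
Consider a step from $r\le2\rl$, and put $z=r/\sqrt h$. Then $\log(\Psi/r)\le G/z+C/z^2$, while a jump requires $\log(\Psi/r)\ge\epsilon\ell-\log2$. If $z^2\ge A/\ell$ with $A$ large, this forces $G\ge\epsilon\sqrt{A\ell}/2$, which has probability at most $h^{\nu+3}$. For the capped scheme $r$ is first replaced by $r\vee\sqrt h$, so we are always in this case. For the exp-ES we must add $\PP(Y_k\ge\log(\ell/A))$, which is at most $Ch\vartheta(h)$ by Lemma~\ref{deep} and \eqref{Lam}.

Next let $V(r)=1+r^n$ with $n=1/\epsilon$. For $r>2\rl$, by \eqref{kappa},
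\[
QV(r)\le1+r^n\exp\big\{(n\kappa(r)+n^2/2)h/r^2\big\}\le(1+Ch)V(r).
\]
For $r\le2\rl$ and in the absence of a jump, the next value of $V$ is at most $1+h$. Hence $(1+Ch)^{-k}V(\oR_k)$, set to zero after the first jump, is a supermartingale. The probability of exceeding $\ru$ by step $N$ without a jump is therefore at most $C\ru^{\,-n}=Ch$. Thus $\PP(\tau\le N)\le N\pi_h+Ch$.
\end{proof}

\subsection{Summing the errors}

Let $0\le\chi\le1$ be a Lipschitz function, equal to $1$ on $[2\rl,\ru]$ and supported in $\II$, with $|\chi'|\le C/r$. Telescoping $u_{t_{n-k}}(\oR_k)$ up to the time $n\wedge\tau$ gives
\begin{equation}\label{dec}
\EE f(\oR_n)-\EE f(R_{t_n})=S_1+S_2+S_3+S_4,
\end{equation}
where
\begin{align*}
S_1&=\sum_{k<n}\int\chi\,e_{n-1-k}\,dp_{t_k},&
S_2&=\sum_{k<n}\EE\big[\one_{\tau>k}(\chi e_{n-1-k})(\oR_k)\big]-S_1,\\
S_3&=\sum_{k<n}\EE\big[\one_{\tau>k}((1-\chi)e_{n-1-k})(\oR_k)\big],&
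S_4&=\EE\big[\one_{\tau\le n}(Q^{n-\tau}f-u_{t_{n-\tau}})(\oR_\tau)\big].
\end{align*}

\paragraph{Estimate of $S_1$.} Put $\mu_k=\chi p_{t_k}$. By Proposition~\ref{density}, for $1\le k\le n$,
\[
\|\mu_k\|_*\le\frac C{\sqrt{t_k}},\qquad \|\mu_k-\mu_n\|_*\le C\,\frac{t_n-t_k}{t_n\sqrt{t_k}} .
\]
The terms $k=0$ and $k=n-1$ are $O(h/\sqrt{t_n})$ by Lemma~\ref{local}(a) and (b). To the other terms we apply Lemma~\ref{local}(c), and we write $\mu_k=\mu_n+(\mu_k-\mu_n)$. For $g_t=\LL u_t$ and $0<s<h$, \eqref{sum} gives
\[
\Big|\sum_{k=1}^{n-2}h\,\mathcal A_s(\mu_k,g_{t_n-t_k-s})\Big|
\le C\|\mu_n\|_*\Big|\sum_{k=1}^{n-2}h\,g_{t_n-t_k-s}\Big|_*+C\sum_{k=1}^{n-2}\frac{h\,\|\mu_k-\mu_n\|_*}{t_n-t_k}\le\frac C{\sqrt{t_n}} .
\]
The same holds for $\mathcal B_s$ and $g_t=u_t'/r$. Integrating over $s\in(0,h)$, we get $|S_1|\le Ch/\sqrt{t_n}$.

\paragraph{Estimates of $S_2$ and $S_4$.} By the Markov property at $\tau$, Proposition~\ref{moments} and Lemma~\ref{tail}, both $|S_4|$ and $\EE[\one_{\tau\le k}\,\omega(\oR_k)]$ are at most $C\PP(\tau\le N)\le C(h+\Theta)$. By Lemma~\ref{local}(a), $|\chi e_j|\le Ch^\epsilon\omega/(j+1)$. The term $k=0$ of $S_2$ vanishes, so
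\begin{equation}\label{S2}
|S_2|\le Ch^\epsilon\sum_{k=1}^{n-1}\frac{\mathcal E_k+h+\Theta}{n-k}.
\end{equation}

\paragraph{Estimate of $S_3$.} Only the event $\oR_k\le2\rl$ contributes, and its probability is at most $Ch^{(1-2\epsilon)(\nu+1)}$ by Lemma~\ref{tail}. Let $r\le2\rl$. We have $|e_0(r)|\le C\omega_h(r)\le Ch^{-\gamma/2}$. On $(0,1]$, Proposition~\ref{pde} gives $|\partial_tu_t(y)|+|u_t'(y)|/y\le Ct^{-1-\gamma/2}$. Hence, for $j\ge1$,
\[
e_j(r)=\EE_r\big[\one_{\oR_1>r^\sharp}\big(u_{t_j}(\oR_1)-u_{t_j}(r)\big)\big]+O\big(h^{1-4\epsilon}\,t_j^{-1-\gamma/2}\big).
\]
These remainders and the term $e_0$ contribute $O(h^{\nu+1-\gamma/2-\epsilon(2\nu+6)})$ in total, which is $O(h)$ by the choice of $\epsilon$. Therefore $S_3=S_3^\sharp+O(h)$, with
\begin{equation}\label{S3}
S_3^\sharp=\sum_{k=0}^{n-2}\EE\Big[\one_{\tau>k}\,(1-\chi(\oR_k))\,\one_{\oR_{k+1}>r^\sharp}\,\big(u_{t_{n-1-k}}(\oR_{k+1})-u_{t_{n-1-k}}(\oR_k)\big)\Big].
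\end{equation}
Since $|u_t|\le Ct^{-\gamma/2}$, we have $|S_3^\sharp|\le C\pi_h\sum_{j=1}^Nt_j^{-\gamma/2}$. If $\gamma<2$, this is at most $C(h+\Theta)$ by Lemma~\ref{jumps}. If $\gamma\ge2$, it is at most $Ch^{\nu+1-\gamma/2}\ell\le Ch$, because $\gamma<2\nu$.

\paragraph{Conclusion.} Let $K=\max_{1\le n\le N}\mathcal E_n/d_n$. We have $h+\Theta\le Cd_n$ and $\sum_{k=1}^{n-1}d_k/(n-k)\le C\ell\,d_n$. Taking the supremum over $f$ in \eqref{dec} gives $K\le C+Ch^\epsilon\ell\,(1+K)$. For small $h$ this implies $K\le C$, which is \eqref{goal}.\qed

\section{Proof of Proposition \ref{lower}}\label{s:lower}

Here $\kappa\equiv\nu$ and $c_0=0$, and $R$ is a Bessel process of index $\nu$. We have $P_tU(v,\cdot)=U(v+t,\cdot)$, and a Gaussian computation gives $Q[r^{-2\nu}]=r^{-2\nu}$.

\paragraph{Proof of (iii).} Since $\int_0^\infty U(v,r)\,dv=c_\nu r^{-2\nu}$ for some $c_\nu>0$,
\begin{equation}\label{strict}
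\EE[R_t^{-2\nu}]=c_\nu^{-1}\int_t^\infty U(v,r_0)\,dv<r_0^{-2\nu}=\EE[\oR_k^{-2\nu}]\qquad(t>0,\ k\ge0).
\end{equation}
As $x^{p_*}$ is a multiple of $r^{-2\nu}$, this is (iii).

\medskip
For (i) we need a converse to Lemma~\ref{deep}. It is proved in Appendix~\ref{a:tails}, from \eqref{strict} and \eqref{goal}.

\begin{lem}\label{deeplow}
For the model \eqref{proto} and $1\le y\le\ell$, \ $\sum_{k\le N/2}\PP(Y_k\ge y)\ge c\,h^\nu e^{-\nu y}/\Lambda(y)$.
\end{lem}

\paragraph{Proof of (i).} View $f$ as a function of $r$. We may assume that it is nondecreasing and that $|f|\le1$. Let $f(\infty)$ be its limit at infinity. Both $R^{-2\nu}$ and $\oR^{-2\nu}$ are supermartingales, so
\[
\PP_r(R_t\le A)+\PP_r(\oR_j\le A)\le2(A/r)^{2\nu}\qquad(A>0).
\]
Hence $u_t(r)$ and $Q^jf(r)$ tend to $f(\infty)$ as $r\to\infty$, uniformly in $t$, $j$ and $h$.

We use \eqref{dec} with $n=N$. As $\nu<1$, we have $h=o(\vartheta(h))$. Thus $S_1$ and $S_3-S_3^\sharp$ are $o(\vartheta(h))$, and so is $S_2$ by \eqref{S2} and \eqref{goal}. The limit just noted and Lemma~\ref{jumps} give $S_4=o(\vartheta(h))$.

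By the comparison theorem $u_t$ is nondecreasing, so all the integrands in \eqref{S3} are nonnegative. Let $y_h=\log(2\ell/\nu)$. Recall that $Y_{k+1}=Y_k-2\nu e^{Y_k}-2e^{Y_k/2}G$. If $Y_k\ge y_h$ and $G\ge0$, then $\chi(\oR_k)=0$ and $Y_{k+1}\le-2\ell$, that is, $\oR_{k+1}\ge h^{-1/2}$. The Bessel density is positive and $f$ is not constant, so $u_t(1)\le f(\infty)-c$ for $T/3\le t\le T$. Therefore
\[
S_3^\sharp\ge c\sum_{k\le N/2}\PP(\tau>k,\ Y_k\ge y_h).
\]
Without the condition $\tau>k$, the sum is at least $c\,\vartheta(h)$ by Lemma~\ref{deeplow} and \eqref{Lam}. By the Markov property at $\tau$ and Lemma~\ref{tail},
\[
\sum_{k\le N}\PP(\tau\le k,\ Y_k\ge0)\le C\,\PP(\tau\le N)\,Nh^{\nu+1}=o(\vartheta(h)).
\]
This proves (i).

\paragraph{Proof of (ii).} Up to a change of $A$ and a constant factor, $f=U(A,\cdot)$. This function is monotone and $\vartheta(h)\le h$ for $\nu\ge1$, so by (i) it suffices to prove $\mathrm{err}_h(f)\ge ch$.

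Let $A\ge1$ and $v=A+t_j$. We apply the one-step inequality \eqref{laplace} of Appendix~\ref{a:tails}, in which $v^2/(v-h)=v+h+O(h^2/v)$. Since $|\partial_vU|\le Cv^{-\nu-2}$, and since $U(v^2/(v-h),r)\ge cv^{-\nu-1}$ for $r\in[1,2]$, we obtain
\[
e_j(r)=QU(v,\cdot)(r)-U(v+h,r)\le A^{-\nu-1}h^2\Big(\frac C{A^2}-\frac cA\,\one_{[1,2]}(r)\Big),
\]
with $c$ and $C$ independent of $A$. By \eqref{goal}, $h\sum_{k<N}\PP(\oR_k\in[1,2])\to\int_0^T\PP(R_t\in[1,2])\,dt>0$. Hence
\[
\EE f(\oR_N)-\EE f(R_T)=\sum_{k<N}\EE[e_{N-1-k}(\oR_k)]\le A^{-\nu-1}h\Big(\frac C{A^2}-\frac cA\Big),
\]
and the claim follows for large $A$.\qed

\appendix

\section{Proof of Proposition \ref{moments}}\label{a:moments}

The drift in \eqref{R} is locally Lipschitz on $(0,\infty)$, so there is a unique strong solution up to its exit time. By \eqref{kappa},
\[
\LL(1+r^2)^M\le C(1+r^2)^M,\qquad \LL r^{-2\nu}\le Cr^{-2\nu}(1+r^{1/a}).
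\]
For large $M$, the sum of these two functions is thus a Lyapunov function that tends to infinity at both ends. The solution never leaves $(0,\infty)$, and the second moment bound follows from Gronwall's lemma.

Next, by \eqref{kappa} again, $\LL U-\partial_vU\le C(r^2+r^{2+1/a})U/v$. For $r\ge1$ and bounded $v$, the right-hand side is bounded. For $r\le1$ we use the identity $r^2U/v=2v\,\partial_vU+2(\nu+1)U$. In both cases, for bounded $v$,
\[
\LL U\le(1+C_1v)\,\partial_vU+CU+C,
\]
where $C_1$ does not depend on the bound on $v$. Given $\rho\le1$, let $v(\cdot)$ solve $\dot v=1+C_1v$ with $v(0)=\rho^2$. It\^o's formula for $s\mapsto U(v(t-s),R_s)$ and Gronwall's lemma give $\EE_rU(\rho^2,R_t)\le C(1+U(v(t),r))$. Since $v(t)\ge t$,
\[
\PP_r(R_t\le\rho)\le C\rho^{2\nu+2}\big(1+(r^2+t)^{-\nu-1}\big).
\]
Now integrate against $p\rho^{-p-1}d\rho$ on $(0,1)$, bounding the probability by $1$ when $\rho^2\ge r^2+t$.\qed

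\section{Proof of Lemmas \ref{tail}, \ref{deep} and \ref{deeplow}}\label{a:tails}

\paragraph{Proof of Lemma \ref{tail}.} Put $z=r/\sqrt h$, and let $\check R=r\exp(G/z+\nu/z^2)$ be the step of the prototype model. By \eqref{kappa}, $\widehat R\ge e^{-aB_1h}\check R$. Hence $\Psi^{-\gamma}\le C(1+\check R^{-\gamma})$. Also
\[
\EE[\check R^{-\gamma}]=r^{-\gamma}e^{-\gamma(\nu-\gamma/2)/z^2}\le C(r^2+h)^{-\gamma/2}.
\]
This gives $Q\omega\le C\omega_h$ for the exp-ES, and therefore for the capped scheme.

\emph{Step 1: one step of the prototype.} We claim that for $v\ge2h$,
\begin{equation}\label{laplace}
\EE[U(v,\check R)]\le\exp\Big\{\frac{Ch^2}{v^2}-\frac{h^2}{vr^2}\,\one_{r\ge\sqrt h}\Big\}\;U\Big(\frac{v^2}{v-h},\,r\Big).
\end{equation}
Let $s=h/v\le\frac12$, $\Xi=\check R^2/h$ and $H(s)=\log\EE e^{-s\Xi/2}$. As $e^{-s}\le(1-s)e^{Cs^2}$, it suffices to prove that
\begin{equation}\label{H}
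H(s)\le-(\nu+1)s-\frac{s(1-s)}2z^2+Cs^2-\frac s{z^2}\,\one_{z\ge1}.
\end{equation}
We have $\EE\Xi=z^2e^{(2\nu+2)/z^2}\ge z^2+2\nu+2+2z^{-2}$ and $\EE\Xi^2=z^4e^{(4\nu+8)/z^2}$.

Suppose that $z\ge1$, and let $\EE_s$ be the expectation tilted by $e^{-s\Xi/2}$. Since $\Xi$ is a convex function of $G$, the tilted law of $G$ has a density $e^{-V}$ with $V''\ge1$. By the Brascamp--Lieb inequality \cite{BL}, such a law satisfies $\mathrm{Var}(g)\le\EE[(g')^2]$. The tilt is decreasing in $\Xi$, so $\EE_s\Xi^2\le\EE\Xi^2$. Therefore
\[
H''(s)=\tfrac14\mathrm{Var}_s(\Xi)\le z^{-2}\,\EE_s\Xi^2\le z^2+C .
\]
Together with $H(0)=0$ and $H'(0)=-\EE\Xi/2$, this gives \eqref{H}.

For $z<1$, there is a constant $A$ such that $\EE[\Xi\wedge A]\ge z^2+2\nu+2$. For $z$ near $0$ this holds because $\Xi\to\infty$ in probability. For the other $z$ it follows from $\EE[\Xi\wedge A]\ge\EE\Xi-\EE\Xi^2/A$. Now $e^{-x}\le1-x+x^2/2$, applied to $x=s(\Xi\wedge A)/2$, gives \eqref{H}.

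\emph{Step 2: general drift.} If $\widehat R\le1$, then $\Psi\ge(1+c_0h)^{-a}\widehat R$. If $\widehat R>1$, then $U(v,\Psi)\le U(v,\widehat R)+Ch$, because $y\mapsto U(v,y^{-a})$ is Lipschitz on $(0,2]$, uniformly for bounded $v$. In both cases, with $c_1=a(B_1+c_0)$,
\[
U(v,\Psi)\le U(v,e^{-c_1h}\check R)+Ch=e^{2c_1(\nu+1)h}\,U(e^{2c_1h}v,\check R)+Ch .
\]
By \eqref{laplace}, for bounded $v\ge2h$,
\[
QU(v,\cdot)\le e^{C(h+h^2/v^2)}\,U(v^+,\cdot)+Ch,\qquad\text{with }\ v+h\le v^+\le e^{2c_1h}v+2h .
\]
Since $U$ decreases in $r$, the same inequality holds for the capped scheme.

Iterate from $v_0=2\rho^2\in[2h,2]$. The values $v_j$, $j\le N$, stay bounded and satisfy $v_j\ge(j+2)h$, so $\sum_jh^2/v_j^2\le C$. Hence $\EE_r[U(2\rho^2,\oR_k)]\le C(1+r^{-2\nu-2})$, which gives the tail bound. Finally, for $k\ge1$, $\EE_r[\omega(\oR_k)]\le C\,\EE_r[\omega_h(\oR_{k-1})]\le C$ by that tail bound.\qed

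\paragraph{The kernel of $Y$.} For the prototype model, given $Y_k=y$, the variable $Y_{k+1}$ is Gaussian with mean $y-2\nu e^y$ and variance $4e^y$. Its density is
\[
\kk(y,y')=(8\pi e^y)^{-1/2}\exp\Big\{-\frac{(y'-y+2\nu e^y)^2}{8e^y}\Big\}.
\]

\begin{lem}\label{kernel}
There are constants $A$ and $y_*$ such that, for $y'\ge y_*-1$ and $I(y')=[\log y'-A,\log y'+A]$,
\begin{align}
\int_{I(y')}\frac{e^{-\nu y}}{\Lambda(y)}\,\kk(y,y')\,dy&=\frac{e^{-\nu y'}}{\Lambda(y')}\Big(1+O\Big(\frac1{\log y'}\Big)\Big),\label{K1}\\
\kk(y,y')&\le C\min\{1,e^{(\nu+2)y}\}\big(\one_{I(y')}(y)+e^{-(\nu+1)y'}\big)\qquad(y\in\mathbb R).\label{K2}
\end{align}
\end{lem}

\begin{proof}
Let $\eta=(y+2\nu e^y-y')/(2e^{y/2})$, and let $\phi$ be the standard Gaussian density. Completing the square gives $e^{-\nu y}\kk(y,y')=e^{-\nu y'}\phi(\eta)/(2e^{y/2})$. Moreover
\[
2e^{y/2}\,\frac{d\eta}{dy}=1+\nu e^y+\frac{y'-y}2=1+y'-y+\eta e^{y/2}.
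\]
On $I(y')$ this quantity is at least $y'/3$, and it equals $y'+O(\log y'+|\eta|\sqrt{y'})$. For large $A$, the range of $\eta$ on $I(y')$ contains $[-c\sqrt{y'},c\sqrt{y'}]$. Changing variables, we get
\[
\int_{I(y')}e^{-\nu y}\kk(y,y')\,dy=\frac{e^{-\nu y'}}{y'}\big(1+O(y'^{-1/2})\big).
\]
By \eqref{Lam}, $\Lambda(y)=\Lambda(\log y')(1+O(1/\log y'))$ on $I(y')$. As $\Lambda(y')=y'\Lambda(\log y')$, this proves \eqref{K1}.

For large $y'$ we have $I(y')\subset[1,\infty)$, so \eqref{K2} is clear on $I(y')$. We also have $y'-y+2\nu e^y\ge y'/2+\nu e^y$ for all $y$, whence
\[
\kk(y,y')\le e^{-y/2}\exp\big\{-y'^2e^{-y}/32-\nu^2e^y/8\big\}.
\]
If $e^y\ge e^Ay'$, then $\nu^2e^y/8\ge(\nu+1)y'$ for large $A$. If $e^y\le e^{-A}y'$, then $y'^2e^{-y}/32\ge(\nu+1)y'+e^{-y}/64$ for large $A$. This proves \eqref{K2}.
\end{proof}

Fix a large $y_0$ such that $[\log y'-A-1,\log y'+A]\subset[y_*,\sqrt{y'}]$ for all $y'\ge y_0$, and put $y_i=y_0^{2^i}$. Let $g_k$ be the density of $Y_k$, $k\ge1$. By Lemma~\ref{tail}, for $K\ge0$,
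\begin{equation}\label{bulk}
\EE\big[\min\{1,e^{(\nu+2)Y_k}\}\big]\le Ch^{\nu+1},\qquad \EE\big[e^{(\nu+2)Y_k}\one_{Y_k\le-K}\big]\le Ch^{\nu+1}e^{-K}.
\end{equation}

\paragraph{Proof of Lemma \ref{deep}.} Given $Y_k=y$, the variable $\widehat Y=\log(h/\widehat R^2)$ is Gaussian with variance $4e^y$. By \eqref{kappa}, its mean is at most $y-2\nu e^y+2aB_1h$, which is bounded above. By \eqref{Psi}, $e^{Y_{k+1}/(2a)}=e^{\widehat Y/(2a)}+c_0h^{1+1/(2a)}$. On $\{Y_{k+1}\ge1\}$, this change of variable is a shift by $O(h)$ with Jacobian $1+O(h)$. A Gaussian density decreases to the right of its mean. After increasing $y_*$ if necessary, we therefore have
\[
g_{k+1}(y')\le(1+Ch)\,\EE[\kk(Y_k,y'-Ch)]\qquad(y'\ge y_*).
\]
Put $F(y)=1+h^{-\nu-1}e^{\nu y}\Lambda(y)\max_{1\le k\le N}g_k(y)$. By \eqref{K2} and \eqref{bulk}, $F\le C$ on $[y_*,y_0]$.

For $y_0\le y'\le1/h$, split the expectation according to whether $Y_k\in I(y'-Ch)$. Using \eqref{K1} for the first part, and \eqref{K2} and \eqref{bulk} for the second, we get
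\[
F(y')\le\Big(1+\frac C{\log y'}\Big)\sup_{[y_*,\sqrt{y'}]}F .
\]
So the supremum of $F$ on $[y_*,y_i\wedge h^{-1}]$ grows by a factor of at most $1+C2^{-i}$ when $i$ increases by one. It follows that $F\le C$ on $[y_*,1/h]$.

Integrate this bound on the densities, and note that $\PP(Y_k\ge1/h)\le e^{-\gamma/(2h)}\EE[\omega(\oR_k)]$ is negligible. This proves the lemma for $y_*\le y\le\ell$. For $1\le y\le y_*$ it follows from Lemma~\ref{tail}.\qed

\paragraph{Proof of Lemma \ref{deeplow}.} Let $V(r)=\min(r^{-2\nu},h^{-\nu})$ and $z=r/\sqrt h$. For $z\ge1$ we have $V(r)=Q[r^{-2\nu}](r)$, and so
\[
V(r)-QV(r)\le h^{-\nu}\,\EE\big[(\check R/\sqrt h)^{-2\nu-4}\big]\le Ch^{-\nu}z^{-2\nu-4}.
\]
For $z<1$, the left-hand side is at most $h^{-\nu}$. With $n_0=\lfloor N/4\rfloor$, summing over the steps gives
\[
r_0^{-2\nu}-\EE[V(\oR_{n_0})]\le Ch^{-\nu}\sum_{k<n_0}\EE\big[\min\{1,e^{(\nu+2)Y_k}\}\big].
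\]
By Lemma~\ref{tail}, the variables $V(\oR_{n_0})$ are uniformly integrable. By \eqref{goal} and \eqref{strict}, the left-hand side thus tends to $r_0^{-2\nu}-\EE[R_{T/4}^{-2\nu}]>0$. By \eqref{bulk} and Lemma~\ref{deep}, the event $|Y_k|>K$ contributes at most $C(e^{-K}+e^{-\nu K})$ to the right-hand side. For a large fixed $K$, we conclude that
\[
\sum_{k<n_0}\PP(|Y_k|\le K)\ge ch^\nu .
\]
Put $\Sigma_n=\sum_{k=1}^ng_k$. Since $\kk$ is bounded below on $[-K,K]\times[y_*,y_0]$, we have $\Sigma_{n_0}\ge ch^\nu$ on $[y_*,y_0]$. Moreover $\Sigma_{n+1}\ge\Sigma_n$, and
\[
\Sigma_{n+1}(y')\ge\int_{I(y')}\Sigma_n(y)\,\kk(y,y')\,dy .
\]
Let $m_i$ be the infimum of $h^{-\nu}e^{\nu y}\Lambda(y)\Sigma_{n_0+i}(y)$ on $[y_*,y_i]$. Then $m_0\ge c$, and \eqref{K1} gives $m_{i+1}\ge(1-C2^{-i}/\log y_0)\,m_i$. If $y_0$ was chosen large enough, it follows that $\inf_im_i\ge c$. We reach $y_i\ge\ell+1$ for some $i=O(\log\log\ell)$, so that $n_0+i\le N/2$. Integrating $\Sigma_{n_0+i}$ over $[y\vee y_*,(y\vee y_*)+1]$ proves the lemma.\qed

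\end{document}
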